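\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\problem}[3]{\begin{center}\begin{tabular}{rp{11cm}}
{\bf Problem:}&#1\\{\bf Input:}&#2\\{\bf Output:}&#3\end{tabular}\end{center}}
\def\O{\mathcal{O}}
\def\calL{\mathcal{L}}
\def\cNP{\textsf{NP}}
\def\ext{\textup{\textsc{RepExt}(\textsf{CIRCLE})}}
\def\bound{\textup{\textsc{BoundRep}(\textsf{CIRCLE})}}
\def\inn{^{\mathrm{in}}}
\def\out{^{\mathrm{out}}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{Extending Partial Representations of Circle Graphs\\
in Optimal Time and with Bounded Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

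\begin{document}
\maketitle

\begin{abstract}
In the \emph{partial representation extension problem} for circle graphs, some endpoints of chords
are pre-drawn, and one asks whether they can be completed to a representation of a given graph $G$
with $n$ vertices and $m$ edges. Chaplick, Fulek and Klav\'ik solved it in time $\O(n^3)$. For the
case in which only whole chords are pre-drawn, this was later improved to $\O(n+m)$. Our main result
solves the general problem in time $\O(n)$ when $G$ is given by any of its representations, and
hence in time $\O(n+m)$ when it is given by adjacency lists. To achieve this, we compute the split
decomposition of a circle graph from a representation in time $\O(n)$. We then replace pre-drawn
endpoints by prescribed arcs. We show that this \emph{bounded representation problem} is polynomial
when any two arcs are nested or disjoint, and \cNP-complete in general. This answers a question of
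Chaplick, Fulek and Klav\'ik.
\end{abstract}

\section{Introduction}

In an intersection representation, the vertices of a graph are geometric objects and the edges
record which of them meet. The \emph{partial representation extension problem}~\cite{KKV} fixes a
part of such a representation and asks whether it can be completed. We give an optimal algorithm for
this problem for circle graphs, and we examine how far the fixed positions can be relaxed before the
problem becomes hard.

\heading{Circle Graphs.}
A graph is a \emph{circle graph} if it has an intersection representation by chords of a
circle~\cite{EI}. Throughout, $n$ and $m$ are the numbers of vertices and edges. Polynomial-time
recognition dates from the 1980s~\cite{Bou,GSH}. The running time was reduced to $\O(n^2)$ by
Spinrad~\cite{Spi}, to almost linear by Gioan et al.~\cite{GPTC1}, and recently to $\O(n+m)$ by Paul
and Rutter~\cite{PR}. A representation is a word of length $2n$, while $m$ may be quadratic. So when
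the graph is given by its chords, time $\O(n+m)$ can be quadratic in the size of the input.

\heading{The Partial Representation Extension Problem.}
Chaplick, Fulek and Klav\'ik~\cite{CFK} solved the problem for circle graphs in time $\O(n^3)$. They
allow a chord to have just one pre-drawn endpoint. For partial representations consisting of whole
chords, Br\"uckner, Rutter and Stumpf~\cite{BRS} obtained time $\O((n+m)\alpha(n+m))$, where
$\alpha$ is the inverse Ackermann function, and $\O(n+m)$ when a representation of the graph is
supplied. By~\cite{PR}, the latter assumption can be dropped. These are the best bounds known to us.
For single pre-drawn endpoints, we know of no published improvement of the cubic bound.

\heading{The Structure of Representations.}
All representations of a connected circle graph are described by its \emph{split tree}; see
\cite{Cou,CFK} and especially~\cite{BRS}. The algorithms of Dahlhaus~\cite{Dah} and of Charbit, de
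Montgolfier and Raffinot~\cite{CMR} compute this tree in time $\O(n+m)$, working through the levels
of a breadth-first search. We borrow this organization by levels, but we never list the edges. In
each level, the search for splits turns into a problem resembling common intervals of
permutations~\cite{UY,BCMR}.

\heading{Restricted Representations.}
In the \emph{bounded representation problem}~\cite{KKORSSV}, each endpoint has to be placed in a
prescribed range. It is polynomial for interval and proper interval graphs~\cite{BKO} and
\cNP-complete for unit interval graphs~\cite{KKORSSV}. Its complexity for circle graphs is the second
open question of~\cite{CFK}. A related problem, in which the vertices of a non-crossing drawing are
restricted to lists of points in convex position, is \cNP-complete~\cite{DDKPS}.

\heading{Our Results.}
The first problem we consider is the following; the terms are defined in Section~\ref{sec:prelim}.

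\problem{Partial Representation Extension -- \ext}
{A circle graph $G$ and a partial representation $\tau'$, in which each chord has zero, one or two
pre-drawn endpoints.}
{A representation of $G$ extending $\tau'$, if one exists.}

\begin{theorem}\label{thm:ext}
The problem \ext\ can be solved in time $\O(n)$ when $G$ is given by an arbitrary representation,
and in time $\O(n+m)$ when $G$ is given by adjacency lists.
\end{theorem}

Both bounds are linear in the size of the input. The given representation need not be related to
$\tau'$ in any way. The main new step, in Section~\ref{sec:structure}, is the computation of the
split tree in time $\O(n)$. The extension algorithm follows in Section~\ref{sec:algorithm}. In
Section~\ref{sec:bounded}, we turn to the more general problem.

\problem{Bounded Representation -- \bound}
{A circle graph $G$ and, for each vertex $v$, two closed arcs $A_v$ and $A'_v$, called
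\emph{bounds}. A bound may be a point or the whole circle.}
{Is there a representation of $G$ in which each chord $v$ has one endpoint in $A_v$ and the other
in $A'_v$?}

The bounds are \emph{laminar} if any two are nested or disjoint. The problem \ext\ is the laminar
case in which every bound is a point or the whole circle. Laminar bounds can also assign endpoints
to regions of the circle without prescribing their order within a region.

\begin{theorem}\label{thm:laminar}
The problem \bound\ with laminar bounds can be solved in time $\O(n^4)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
The problem \bound\ is \cNP-complete, even if $G$ is a clique with at most two leaves attached to
each vertex and the bounds do not cover the circle.
\end{theorem}

\section{Definitions and Preliminaries}\label{sec:prelim}

\heading{Words and Representations.}
All endpoints of chords are distinct. We identify a representation of $G=(V,E)$ with the circular
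word $\tau$ listing the endpoints. Each vertex occurs twice, and two vertices are adjacent exactly
when their occurrences alternate. A \emph{subword} is contiguous, a \emph{subsequence} need not be,
and $\sigma^R$ is the reversal of $\sigma$. As in~\cite{CFK}, a \emph{partial representation} is a
circular word $\tau'$ in which each vertex occurs at most twice, and $\tau$ \emph{extends} $\tau'$
if $\tau'$ is a subsequence of $\tau$.

\heading{Connected Components.}
Two disjoint sets of symbols \emph{alternate} in a word if it has a subsequence $uxvy$ with $u,v$ in
one set and $x,y$ in the other. A word represents $G$ if and only if it induces a representation of
each component and no two components alternate~\cite{CFK}. The components can be read from a
representation in time $\O(n)$ by the usual stack scan. At the first occurrence of $v$, we push the
group $\{v\}$. At the second, we merge the group of $v$ with all groups above it, and we pop the
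result if all its chords are complete.

\heading{Clusters and Split Trees.}
We use a rooted form of split decomposition. Let $G$ be connected with $n\ge2$, and fix a
\emph{root} $r\in V$. A \emph{cluster} is a non-empty set $X\subseteq V\setminus\{r\}$ such that the
edges between $X$ and $V\setminus X$ form a complete bipartite graph. Its \emph{frontier}
$\partial X$ consists of the vertices of $X$ incident with these edges. Two sets \emph{overlap} if
they intersect and neither contains the other. A cluster is \emph{strong} if it overlaps no cluster.

A \emph{hierarchy} is a family of pairwise non-overlapping clusters which contains $V\setminus\{r\}$
and all its singletons. It forms a tree under inclusion, and its members are called \emph{nodes}.
The \emph{quotient} $H_X$ of a node $X$ with children $X_1,\dots,X_d$ arises from $G$ by contracting
the sets $V\setminus X,X_1,\dots,X_d$ into vertices $0,1,\dots,d$. The numbers $d$ sum to $\O(n)$.
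The \emph{split tree} is the hierarchy of all strong clusters.

Complete graphs and stars are \emph{degenerate}. Any other connected graph is \emph{prime} if no cut
with at least two vertices on each side is a complete bipartite graph. A prime circle graph has only
one representation up to reversal~\cite{Bou,GSH}. We need the following form of Cunningham's theorem.

\begin{proposition}[\cite{Cun}; see also \cite{GPTC2}]\label{prop:cun}
Let $G$ be connected.
\begin{enumerate}
\item[(a)] Every quotient of the split tree is prime or degenerate. A cluster which is not strong is
a union of children of a node with a degenerate quotient.
\item[(b)] Suppose that all quotients of a hierarchy are prime or degenerate. Then the split tree is
obtained by deleting each inner node $X_j$, with parent $X$, such that either $H_X$ and $H_{X_j}$ are
both complete, or they are both stars and exactly one of $j\in V(H_X)$ and $0\in V(H_{X_j})$ is a
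center.
\end{enumerate}
\end{proposition}

\heading{Model of Computation.}
Our algorithms are deterministic and run on a RAM with words of $\Theta(\log n)$ bits. A \emph{range
query} asks for the position of the minimum or maximum in an interval of a fixed array. It takes
constant time after linear preprocessing~\cite{BFC}.

\section{Structure of Splits in a Given Representation}\label{sec:structure}

In this section, $G$ is connected and $\tau$ is a representation of $G$, written as a linear word
starting with $r$. Its \emph{positions} are $1,\dots,2n$, and each chord has a \emph{left} and a
\emph{right end}.

Suppose that the positions of a non-empty set $X\subseteq V\setminus\{r\}$ form at most two maximal
intervals. By connectivity, there are exactly two. Then $X$ is a cluster, and $\partial X$ consists
of the chords joining the two intervals. We call such a cluster \emph{visible}.

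\subsection{The Structure of All Representations}

The two statements of this subsection are known in other forms~\cite{BRS,CFK,Cou}. We prove them in
the form that we need. The second half of the next proof follows~\cite{CFK}.

\begin{lemma}\label{lem:visible}
Every strong cluster is visible in every representation.
\end{lemma}

\begin{proof}
Let $X$ be strong, let $Y=V\setminus X$ and $A=\partial X$, and let $B$ be the set of neighbors of
$A$ in $Y$. No cut forming a complete bipartite graph can divide both $X$ and $Y$, since its side
avoiding $r$ would overlap $X$. Divide the circular word into \emph{blocks}, the maximal subwords
over $X$ and over $Y$. A chord is \emph{long} if its ends lie in different blocks.

We claim that the long chords are exactly those of $A\cup B$. These are clearly long. Suppose that
$u\in X\setminus A$ is long, and let $D$ be its component in $G[X\setminus A]$. The chord $u$
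separates $Y$ into two non-empty parts $Y_1,Y_2$ with no edges between them. By connectivity, there
are $b_1\in B\cap Y_1$ and $b_2\in B\cap Y_2$. All chords of $D$ lie between $b_1$ and $b_2$, and all
chords of $A$ cross both $b_1$ and $b_2$. So each vertex of $D$ is adjacent to all of $A$ or to none
of it. Hence the edges leaving $D\cup Y_1$ form a complete bipartite graph. This cut divides both
$X$ and $Y$, a contradiction. The argument for $Y\setminus B$ is symmetric.

By connectivity, every block contains an end of a long chord. Two long chords starting in one block
also end in one block. Otherwise a block of the other kind lies between their other ends, and a long
chord starting there cannot cross both. So the blocks are matched in pairs. Every pair over $X$
alternates with every pair over $Y$, so matched blocks are opposite on the circle. The chords of two
adjacent blocks therefore occupy two subwords. If there were more than four blocks, these chords
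would again give a complete bipartite cut dividing both $X$ and $Y$.
\end{proof}

A \emph{pair of a cluster $X$} is a pair of words $(\alpha,\beta)$ such that $0\alpha0\beta$
represents $G[X]$ with an added vertex $0$ adjacent exactly to $\partial X$. If $(\alpha,\beta)$ is
a pair, so is its \emph{swap} $(\beta,\alpha)$. The only pair of $\{v\}$ is $(v,v)$. The
representations of $G$ are the words $r\alpha r\beta$ where $(\alpha,\beta)$ is a pair of
$V\setminus\{r\}$. Similarly, $(\pi,\pi')$ is a \emph{pair of $H_X$} if $0\pi0\pi'$ represents $H_X$.

\begin{proposition}\label{prop:pairs}
Let $X$ be a node of the split tree with children $X_1,\dots,X_d$. The pairs of $X$ are exactly
those obtained from a pair of $H_X$ and pairs $(\alpha_j,\beta_j)$ of the children by replacing, for
each $j$, the first occurrence of $j$ by $\alpha_j$ and the second by $\beta_j$.
\end{proposition}

\begin{proof}
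After the replacement, chords of different children cross exactly when both lie in the frontiers and
the children are adjacent in $H_X$. The same holds for the chord $0$, so we get a pair of $X$.
Conversely, take any representation of $G$ and replace the two subwords of $X$ by a given pair of
$X$. The result represents $G$. By Lemma~\ref{lem:visible}, each $X_j$ forms two subwords in it.
They are a pair of $X_j$, and contracting each of them to the symbol $j$ gives a pair of $H_X$.
\end{proof}

\subsection{Levels and Their Components}

The \emph{level} of a vertex, and of its two positions, is its distance from $r$. Let $L_i$ be the
set of vertices of level $i$, and let $i\ge1$. An \emph{$i$-cell} is a maximal interval of positions
of level at least $i$. An \emph{$i$-component} is a component of the subgraph induced by the
vertices of level greater than $i$. For an $i$-component $D$, let $\spn(D)$ be the smallest interval
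containing its positions.

\begin{lemma}\label{lem:levels}
Let $i\ge1$.
\begin{enumerate}
\item[(a)] A chord of level at least $i$ has level $i$ if and only if its ends lie in different
$i$-cells.
\item[(b)] Every $i$-component $D$ has a neighbor in $L_i$. A chord of $L_i$ has a neighbor in $D$
if and only if it has an end in $\spn(D)$.
\item[(c)] If $D,D'$ are $i$-components and $D'$ has a position in $\spn(D)$, then
$\spn(D')\subseteq\spn(D)$.
\item[(d)] An $i$-component with a position in an $(i+1)$-cell has a position of level $i+1$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The chords of level less than $i$ induce a connected graph, and position $1$ belongs to one of
them. So another chord crosses one of them exactly when a position of level less than $i$ lies
between its ends.

(b) A shortest path from $D$ to $r$ leaves $D$ along an edge from $L_{i+1}$ to $L_i$. By (a), $D$
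lies in one $i$-cell, and a chord of $L_i$ has at most one end in this cell. So this chord separates
two positions of $D$ exactly when it has an end in $\spn(D)$.

(c) Otherwise $D$ and $D'$ alternate.

(d) Otherwise, by (a), all chords of the component which meet the cell lie inside it. Then the whole
component lies in the cell and has no vertex of level $i+1$, contradicting (b).
\end{proof}

\begin{lemma}\label{lem:compute}
In total time $\O(n)$ we can compute, for all $i\ge1$, the sorted list of positions of level $i$,
the spans of the $i$-components, and the $i$-component of each vertex of $L_{i+1}$.
\end{lemma}

\begin{proof}
Store at each position the other end of its chord. The two $1$-cells are known. By
Lemma~\ref{lem:levels}(a), the positions of level $i$ in an $i$-cell are those whose stored value
lies outside the cell. Two range queries find such a position in any subinterval, or show that there
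is none. Recursing on both sides, we list these positions from left to right in constant time each.
They cut the cell into $(i+1)$-cells. By connectivity, every $i$-cell contains a position of level
$i$, so the total time is $\O(n)$.

We compute the components for decreasing $i$. For $i\ge2$, take the chords of $L_i$ and, for each
$i$-component, one chord joining the ends of its span. By Lemma~\ref{lem:levels}(a)--(c), the
components of this representation correspond to the $(i-1)$-components and have the same spans. Its
word is obtained by merging two sorted lists and has length $\O(|L_i|+|L_{i+1}|)$. We apply the stack
scan to it.
\end{proof}

\subsection{Frontiers of Visible Clusters}

Every path from $r$ enters a cluster $X$ through $\partial X$, and all vertices of $\partial X$ have
the same neighbors outside $X$. So $\partial X=X\cap L_i$, where $i$ is the smallest level in $X$,
and $X\setminus\partial X$ is a union of $i$-components. We now find out which subsets of $L_i$ are
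frontiers of visible clusters.

Fix $i\ge1$. For an interval $U$, let $U^*$ be the union of $U$ and the spans of all $i$-components
with a position in $U$. This is again an interval. For a non-empty set $M\subseteq L_i$, let $I_M$
and $J_M$ be the smallest intervals containing its left ends and its right ends, respectively. We
call $M$ \emph{good} if every position of level at most $i$ in $I_M^*\cup J_M^*$ belongs to a chord
of $M$. Singletons are good.

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item[(a)] If $M\subseteq L_i$ is good, then $I_M^*$ and $J_M^*$ are the two intervals of a visible
cluster $[M]$ with frontier $M$. It consists of $M$ and of the $i$-components with a position in
$I_M\cup J_M$.
\item[(b)] The frontier $M$ of every visible cluster $X$ is good, and $[M]\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each of $I_M^*$ and $J_M^*$ lies in an $i$-cell, and these two cells differ. By goodness and
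Lemma~\ref{lem:levels}(c), a chord with one end in $I_M^*\cup J_M^*$ has both ends there. So we get a
visible cluster, and its vertices of the smallest level are those of $M$.

Suppose that an $i$-component $D'$ has a position in $I_M^*$ but none in $I_M$. Then
$\spn(D')\subsetneq\spn(D)$ for some $i$-component $D$ with a position in $I_M$. By
Lemma~\ref{lem:levels}(b), $\spn(D')$ contains a position of level $i$, which lies in $I_M$ by
goodness. Hence $\spn(D')\supseteq I_M$, and $\spn(D')$ contains a position of $D$. This contradicts
Lemma~\ref{lem:levels}(c). The same applies to $J_M$.

(b) Let $I$ and $J$ be the left and right interval of $X$, so $I_M\subseteq I$ and $J_M\subseteq J$.
An $i$-component with a position in $I$ is contained in $X\setminus M$. None of its chords joins $I$
to $J$, so it lies in $I$. Thus $I_M^*\subseteq I$, and likewise $J_M^*\subseteq J$. Both claims
follow.
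\end{proof}

\begin{lemma}\label{lem:nooverlap}
If two good sets $M$ and $M'$, possibly of different levels, do not overlap, then $[M]$ and $[M']$
do not overlap.
\end{lemma}

\begin{proof}
First let $M,M'\subseteq L_i$. If $M\subseteq M'$, then $[M]\subseteq[M']$. If $M$ and $M'$ are
disjoint, so are $[M]$ and $[M']$, because an $i$-component in $[M]$ has a neighbor in $L_i$ and all
such neighbors lie in $M$.

Now let $M\subseteq L_i$ and $M'\subseteq L_j$ with $i<j$, and suppose that $[M']$ meets $[M]$. Then
it meets an $i$-component $D\subseteq[M]$. If $D\not\subseteq[M']$, then some vertex of
$D\setminus[M']$ is adjacent to all of $M'$, so $M'\subseteq D$. If $D\subseteq[M']$, then by
Lemma~\ref{lem:good}(a) an interval of $[M']$ meets $I_M$ or $J_M$. It has no position of level $i$,
so it is contained in $I_M$ or $J_M$, and it contains an end of every chord of $M'$. In both cases,
$M'\subseteq[M]$. Every vertex of $[M']$ is joined to $M'$ by a path inside $[M']$, and
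$[M]\setminus M$ is a union of $i$-components. Hence $[M']\subseteq[M]$.
\end{proof}

There may be quadratically many good sets, but we need only a few of them.

\begin{lemma}\label{lem:stack}
In total time $\O(n)$ we can find, for every level, an inclusion-maximal family of pairwise
non-overlapping good sets $M$, each given by the intervals $I_M^*$ and $J_M^*$.
\end{lemma}

\begin{proof}
Order $L_i$ as $x_1,\dots,x_N$ by left ends. A good set has the form $M_{a,b}=\{x_a,\dots,x_b\}$. By
Lemmas~\ref{lem:levels}(d) and~\ref{lem:compute}, one scan of the positions of levels $i$ and $i+1$
gives $U^*$ for every interval $U$ from a position of level $i$ to the next one. The operation $*$
commutes with unions. So range queries give $I_M$, $J_M$, $I_M^*$ and $J_M^*$ in constant time for
any $M=M_{a,b}$.

For $c<N$ and $M=M_{c,c+1}$, let $\lo(c)$ and $\hi(c)$ be the smallest and largest index of a chord
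of $L_i$ with an end in $I_M^*\cup J_M^*$. If this set contains a position of level less than $i$, we
put $\lo(c)=0$ and $\hi(c)=N+1$ instead. These values are found by range minimum queries in two
arrays over all positions, with the lexicographic keys (level, index) and (level, $-$index). For
$M=M_{a,b}$ with $a<b$, the intervals $I_M$ and $J_M$ are the unions of the corresponding intervals of
the sets $M_{c,c+1}$ with $a\le c<b$. Therefore $M_{a,b}$ is good if and only if
\[
\text{(L)}\quad\min_{a\le c<b}\lo(c)\ge a\qquad\text{and}\qquad
\text{(R)}\quad\max_{a\le c<b}\hi(c)\le b.
\]
Both conditions are tested in constant time.

We keep an increasing stack of indices, initially empty. In round $b=1,\dots,N$, we set $e=b$ and
repeat the following while the stack is non-empty, where $a$ denotes its top.
\begin{itemize}
\item If (L) fails, pop $a$.
\item If (L) and (R) hold, output $M_{a,b}$, pop $a$ and set $e=a$.
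\item If (L) holds and (R) fails, leave the loop.
\end{itemize}
The round ends by pushing $e$. There are $N$ pushes, so this takes time $\O(N)$. After $M_{a,b}$ is
output, no index in $(a,b]$ is ever on the stack again. So the output sets do not overlap.

Let $M_{a,b}$ with $a<b$ be good and overlap no output set. No set $M_{a',b'}$ with $a'<a\le b'<b$ is
output, and (L) holds for $a$ in all rounds up to $b$. So $a$ is on the stack after each of the
rounds $a,\dots,b-1$. In round $b$, (R) holds for every top $a'\ge a$. The loop therefore reaches $a$
and outputs $M_{a,b}$. Hence the output sets and the singletons form a maximal family.
\end{proof}

\subsection{Building the Split Tree}

Let $\calL$ consist of $V\setminus\{r\}$ and of the clusters $[M]$ for the sets $M$ of
Lemma~\ref{lem:stack}. By Lemma~\ref{lem:nooverlap}, it is a hierarchy of visible clusters.

For any such hierarchy, given by intervals, the tree and a pair of each quotient can be found in
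time $\O(n)$. We process the nodes by increasing size, storing at each position the largest
processed interval which starts there. To process a node, we walk through its two intervals and
jump over the intervals of its children.

Some strong clusters may still be missing from $\calL$. As long as possible, we apply the following
\emph{grouping step}: if a node has at least three children and a word of the pair of its quotient
has a subword $jkj$, we add the visible cluster $X_j\cup X_k$ to $\calL$. With doubly linked lists, a
step takes constant time and creates a constant number of new places to check. So grouping takes
time $\O(n)$.

\begin{lemma}\label{lem:maximal}
After grouping, $\calL$ contains every visible cluster which overlaps no member of $\calL$.
\end{lemma}

\begin{proof}
Let $X$ be an inclusion-minimal counterexample, with intervals $I,J$ and frontier $M\subseteq L_i$.
If $M$ overlapped a set $M'$ of Lemma~\ref{lem:stack}, then $X$ would overlap $[M']$. So
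$[M]\in\calL$ by Lemma~\ref{lem:good}(b) and maximality. The cluster $X$ is a union of at least two,
but not all, children of some node. One of them, $X_k$, contains $[M]$, so it has one interval in $I$
and one in $J$.

Every other child in $X$ lies entirely in $I$ or entirely in $J$, because its frontier is disjoint
from $M$. Say that some child lies in $I$, and let $Y$ be the union of all such children. The
positions of $Y$ form $I$ with one interval removed. So $Y$ is a visible cluster, and it overlaps no
member of $\calL$. By minimality, $Y\in\calL$, so $Y$ is a single child $X_j$. Then $I$ reads $jkj$,
and a grouping step applies. This is a contradiction.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop:tree}
Given a representation of a connected circle graph and a root, the split tree and a representation
of each of its quotients can be computed in time $\O(n)$.
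\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:visible} and~\ref{lem:maximal}, $\calL$ contains all strong clusters. By
Proposition~\ref{prop:cun}(a), its other members only subdivide degenerate quotients, so all its
quotients are prime or degenerate. The representations of a complete graph are the words
$a\pi a\pi$, and those of a star with center $c$ are the words $c\pi c\pi^R$, where $\pi$ is any
ordering of the other vertices. Both forms are recognized in linear time. We delete the nodes
described in Proposition~\ref{prop:cun}(b) and recompute the tree and the pairs.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

In this section we prove Theorem~\ref{thm:ext}. We assume that a representation of $G$ is given.

\heading{Dealing with Disconnected Graphs.}
We find the components and check with a stack that no two of them alternate in $\tau'$; otherwise we
reject. We then solve the problem for each component, with the subsequence of $\tau'$ that it
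induces. To join the solutions, we cut each of them just before every pre-drawn endpoint and replace
each symbol of $\tau'$ by the piece starting with it. Components with no pre-drawn endpoint are
appended one after another. No two components alternate in the result, and all of this takes time
$\O(n)$. So let $G$ be connected with $n\ge2$, and let $\tau'=u_1\cdots u_k$ with $k\ge1$.

\heading{Overview.}
We take $r=u_1$ as the root and look for a representation $r\alpha r\beta$ containing $\tau'$ as a
linear subsequence, with $u_1$ matched to the first symbol. As in~\cite{BRS}, we process the split
tree from the leaves to the root. Each node is reduced to at most two instances of \ext\ for its
quotient. They correspond to the two partial representations that~\cite{CFK} associates with one
part of a split.

\subsection{Reduction to the Quotients}

The \emph{marks} of a node $X$ are the indices $p$ with $u_p\in X$. A \emph{run} of $X$ is a maximal
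set of consecutive marks, which we identify with the corresponding subword of $\tau'$. Let
$(\alpha,\beta)$ be a pair of $X$.
\begin{itemize}
\item If $X$ has two runs $\sigma$ and $\sigma'$, in this order, the pair is \emph{valid} if $\sigma$
is a subsequence of $\alpha$ and $\sigma'$ is a subsequence of $\beta$.
\item If $X$ has at most one run $\sigma$ (empty if there is none), the pair is \emph{valid} if
$\sigma$ is a subsequence of $\alpha\beta$, and \emph{tight} if $\sigma$ is a subsequence of $\alpha$.
\end{itemize}
In an extension, $X$ forms two subwords, and each of them receives consecutive marks. So we reject
if some node has more than two runs or has no valid pair. For $X=V\setminus\{r\}$, an extension
exists exactly when $X$ has a valid pair, with one exception: if $r$ occurs twice in $\tau'$ and $X$
has at most one run, then it exists exactly when $X$ has a tight pair.

Leaves are decided directly. Let $X$ be an inner node whose children $X_1,\dots,X_d$ have valid
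pairs. Each run of $X$ is a concatenation of runs of the children. We form the \emph{reduced run} by
replacing each run of $X_j$ by $j$, except that we write $jj$ if $X_j$ has one run and no tight pair.
Each symbol occurs at most twice in the reduced runs.

\begin{lemma}\label{lem:reduce}
The node $X$ has a valid (tight) pair if and only if $H_X$ has a pair which is valid (tight) with
respect to the reduced runs.
\end{lemma}

\begin{proof}
Take a valid (tight) pair of $X$, fix a matching of the marks witnessing this, and decompose the
pair by Proposition~\ref{prop:pairs}. Each subword of a child receives consecutive marks. So if $X_j$
has two runs, each of its subwords receives one of them. If $X_j$ has one run and no tight pair, then
both of its subwords receive marks, since otherwise its pair or the swap would be tight. In both
cases, select both occurrences of $j$. For any other child with marks, select one occurrence whose
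subword receives a mark. The selected occurrences appear in the order of their marks and in the same
word as their marks. So they spell the reduced runs as required.

Conversely, take such a pair of $H_X$. If $j$ occurs twice in the reduced runs, substitute a valid
pair of $X_j$. Otherwise substitute a tight pair of $X_j$, swapped if $j$ is matched to its second
occurrence. By Proposition~\ref{prop:pairs}, we get a valid (tight) pair of $X$.
\end{proof}

For reduced runs $\bar\sigma$ and $\bar\sigma'$, the condition of the lemma says that $H_X$ has a
representation extending $0\bar\sigma0\bar\sigma'$. For at most one reduced run $\bar\sigma$, the
word to be extended is $0\bar\sigma$ for validity and $0\bar\sigma0$ for tightness.

\subsection{Prime and Degenerate Graphs}

\begin{lemma}\label{lem:base}
For a prime or degenerate graph with $d+1$ vertices, given by a representation, \ext\ can be solved
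in time $\O(d)$.
\end{lemma}

\begin{proof}
A prime graph has at most two representations, and the first pre-drawn symbol can be matched to each
in two ways. So four subsequence tests suffice.

Consider a complete graph. If no symbol is repeated in the partial representation, we complete it to
an ordering $\pi$ of the vertices and return $\pi\pi$. Otherwise it has the form $a\sigma a\sigma'$.
We need an ordering $\pi$ of the other vertices containing both $\sigma$ and $\sigma'$ as
subsequences. It exists if and only if neither word repeats a symbol and their common symbols appear
in the same order, and then it is found by merging.

Consider a star with center $c$. A word $c\sigma c\sigma'$ is treated in the same way, with $\sigma'$
reversed. The outcome depends only on the subsequence formed by $c$ and the repeated leaves. So if
$c$ occurs less than twice, we first insert its missing occurrences as follows. If no leaf is
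repeated, any place will do. Otherwise the repeated leaves must induce a circular word $\pi\pi^R$.
Exactly two of its gaps lie between equal symbols, and each of them must contain one occurrence of
$c$. We insert the missing occurrences accordingly, or reject if this is impossible.
\end{proof}

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We compute the split tree by Proposition~\ref{prop:tree}. A run is stored by its first and last
mark. At a node with $d$ children, we chain the at most $2d$ runs of the children in time $\O(d)$,
using one global array indexed by marks. This gives the runs and the reduced runs of the node. By
Lemmas~\ref{lem:reduce} and~\ref{lem:base}, we decide in time $\O(d)$ whether it has a valid pair and
whether it has a tight pair. The total time is $\O(n)$.

With each positive answer, we store the pair of the quotient and the choices for the children made
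in the proof of Lemma~\ref{lem:reduce}. One pass from the root then expands these into an extension
in time $\O(n)$. If $G$ is given by adjacency lists, we first compute a representation in time
$\O(n+m)$ by~\cite{PR}.
\end{proof}

\section{Bounded Representations of Circle Graphs}\label{sec:bounded}

Until Section~\ref{sec:hard}, the bounds are laminar. If the same point is the bound of two
endpoints, we reject. Otherwise we slightly shrink every bound which is neither a point nor the whole
circle, shorter ones by more. This does not change the answer, and afterwards distinct bounds share
no ends. We cut the circle at a point lying in no bound except the whole circle. The bounds become
laminar intervals, and we may take their ends to be integers of size $\O(n)$.

In a \emph{labeled word}, each symbol carries a bound, and the two occurrences of $v$ carry $A_v$
and $A'_v$ in either order. For a labeled word $\sigma$, let $\lambda(\sigma)$ be the largest left end
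and $\rho(\sigma)$ the smallest right end of its labels. We use the same notation for a single bound,
and for a set of vertices with all their bounds. A labeled word is \emph{feasible} if no label lies
entirely to the right of a later label.

The symbols can be placed in their labels in the given order exactly when the word is feasible.
Indeed, we put a symbol labeled by a point at that point, and any other symbol just to the right of
both its predecessor and the left end of its label. So we are looking for a feasible labeled word
representing $G$.

We write $\sigma\to\sigma'$ if $\rho(\sigma)<\lambda(\sigma')$. For feasible words, this means that
$\sigma'\sigma$ is not feasible.

\begin{lemma}\label{lem:trans}
If $\sigma_1\to\sigma_2\to\sigma_3$, and neither $\sigma_2\to\sigma_1$ nor $\sigma_3\to\sigma_2$,
then $\sigma_1\to\sigma_3$.
\end{lemma}

\begin{proof}
Let $P$ be a label attaining $\rho(\sigma_1)$ and $Q$ a label attaining $\lambda(\sigma_3)$. Then
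$\lambda(P)\le\rho(\sigma_2)<\lambda(Q)$ and $\rho(P)<\lambda(\sigma_2)\le\rho(Q)$. So $P$ and $Q$ are
not nested, and by laminarity $P$ lies entirely to the left of $Q$.
\end{proof}

\subsection{Laminar Bounds for Connected Graphs}

Let $G$ be connected with $n\ge2$. We try every vertex as the first symbol $r$ of the word and root
the split tree at it. A \emph{break} of a node $X$ is an interval $[\lambda(\alpha),\rho(\beta)]$,
where $(\alpha,\beta)$ is a labeled pair of $X$ such that $\alpha\beta$ is feasible. It describes the
room left between the two subwords of $X$. We compute the inclusion-maximal breaks of all nodes.
Maximal breaks of one node are ordered in the same way by their left ends and by their right ends.

\begin{lemma}\label{lem:two}
Every point lies in at most two maximal breaks of $X$.
\end{lemma}

\begin{proof}
Otherwise there are labeled pairs $(\alpha_h,\beta_h)$ with breaks $[s_h,t_h]$ such that
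$s_1<s_2<s_3\le t_1<t_2<t_3$. Let $P$ be a label with $\lambda(P)=s_3$ and $Q$ a label with
$\rho(Q)=t_1$. In the second pair, $P$ must occur in $\beta_2$ and $Q$ in $\alpha_2$. Hence
$\lambda(Q)\le s_2<\lambda(P)\le\rho(Q)<t_2\le\rho(P)$, which contradicts laminarity.
\end{proof}

Let $X$ have children $X_1,\dots,X_d$, and put $\lambda_j=\lambda(X_j)$ and $\rho_j=\rho(X_j)$. For
each child and each integer $p$, we tabulate the maximal break with the largest right end among
those with left end at most $p$.

\begin{lemma}\label{lem:test}
Given these tables and integers $s\le t$, we can decide in time $\O(d^2)$ whether some break of $X$
contains $[s,t]$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:pairs}, we have to choose a pair $(\pi,\pi')$ of $H_X$ and, for each child,
a labeled pair $(\alpha_j,\beta_j)$ with a break $[s_j,t_j]$. The result is feasible and its break
contains $[s,t]$ exactly when the following conditions hold for all subsequences of $\pi0\pi'$ of the
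listed forms.
\[
\begin{array}{ll@{\qquad\quad}ll}
iijj: & \lambda_i\le\rho_j; & jj0: & \lambda_j\le s;\\
ijji: & s_i\le\rho_j,\ \lambda_j\le t_i; & 0jj: & t\le\rho_j;\\
ijij: & s_i\le\rho_j,\ \lambda_i\le t_j,\ s_j\le t_i; & j0j: & s_j\le s,\ t\le t_j.
\end{array}
\]
Enlarging a break preserves these conditions, so maximal breaks suffice. Note that
$s_j\le\lambda_j$ and $\rho_j\le t_j$.

\emph{Case I: $H_X$ is prime.} We try each of its at most four pairs. The only condition involving
two breaks is $s_j\le t_i$, where $i$ starts before $j$. We process the children in the order of
their first occurrences. For $j$, we take the break with the largest $t_j$ among those satisfying all
upper bounds on $s_j$. By induction, if there is a solution, this break exists and $t_j$ is at least
as large as in that solution. So it remains to check the conditions for this one choice.

\emph{Case II: $H_X$ is complete.} Here $\pi=\pi'$ is any ordering. Each break must contain $[s,t]$,
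so by Lemma~\ref{lem:two} each child has at most two choices. For fixed choices, define a digraph
with an edge $ij$, for $i\ne j$, if $\alpha_i\to\alpha_j$ or $\beta_i\to\beta_j$. The admissible
orderings $\pi$ are its topological orderings.

We claim that this digraph is acyclic if it has no cycle of length two. Otherwise, a shortest cycle
has two edges of the same kind, say $\alpha_i\to\alpha_j$ and $\alpha_k\to\alpha_\ell$. If they are
consecutive, Lemma~\ref{lem:trans} gives a shorter cycle. If they are not, then
$\rho(\alpha_i)<\lambda(\alpha_j)$ and $\rho(\alpha_k)<\lambda(\alpha_\ell)$ imply
$\alpha_i\to\alpha_\ell$ or $\alpha_k\to\alpha_j$, which again gives a shorter cycle.

Thus we only have to exclude, for any two children, the choices that satisfy neither the conditions
for $ijij$ nor those for $jiji$. This is a 2-SAT instance of size $\O(d^2)$, solvable in linear
time~\cite{APT}.

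\emph{Case III: $H_X$ is a star with center $0$.} Here $\pi'=\pi^R$. We consider a slightly more
general task: nest a set $R$ of children so that the conditions for $ijji$ hold, and $s_j\le p$ and
$t_j\ge q$ for all $j\in R$. In the present case, $(p,q)=(s,t)$. Call $j$ \emph{outer} in $R$ if it
has a break with $s_j\le p$ and $t_j\ge q$ such that $s_j\le\rho_h$ and $\lambda_h\le t_j$ for all
other $h\in R$. A non-empty set which can be nested has an outer member, and all its subsets can be
nested. So we repeatedly remove any outer member, and we succeed exactly when $R$ becomes empty. Each
step takes time $\O(d)$, using the two smallest values $\rho_h$ and the two largest values
$\lambda_h$.

\emph{Case IV: $H_X$ is a star with center $c\ne0$.} Here
$\pi0\pi'=\mu\,c\,\mu^R\,0\,\nu\,c\,\nu^R$, so each other child goes to the \emph{left} or to the
\emph{right} of $0$. We try each of the at most two breaks of $X_c$ containing $[s,t]$. The left
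children must satisfy $\lambda_j\le s$ and be nested with $(p,q)=(\rho_c,s_c)$. The right children
must satisfy $t\le\rho_j$ and be nested with $(p,q)=(t_c,\lambda_c)$. All other conditions follow
from these. Call $j$ \emph{free} if $\lambda_j\le s$ and $t\le\rho_j$.

We start with $R=\{j\ne c:\lambda_j\le s\}$ and remove outer members as in Case III, placing them on
the left. Suppose that $R$ is non-empty and has no outer member. If it has no free member, all of $R$
would have to go to the left, so there is no solution. Otherwise, let $j\in R$ be free with the
largest $\lambda_j$. We claim that $j$ is on the right in every solution.

If not, let $R'$ consist of the members of $R$ that are on the left in a solution with $j$ on the
left. Then $R'$ contains $j$ and all non-free members of $R$, and some $i$ is outer in $R'$. For
every free $h\in R$, we have $s_i\le\lambda_i\le s\le t\le\rho_h$ and $\lambda_h\le\lambda_j\le t_i$.
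(If $i=j$, the last inequality holds because $\lambda_j\le\rho_j\le t_j$.) So $i$ is outer in $R$, a
contradiction.

We therefore move $j$ from $R$ to the right and continue. When $R$ is empty, the left children are
nested correctly, and all the others are on the right in every solution. It remains to test the
conditions for the right children, as in Case III.
\end{proof}

\begin{lemma}\label{lem:connected}
For connected graphs, \bound\ with laminar bounds can be solved in time $\O(n^4)$.
\end{lemma}

\begin{proof}
Fix $r$. A leaf has at most two breaks. For an inner node, the intervals accepted by
Lemma~\ref{lem:test} are closed under taking subintervals, and the maximal ones are the maximal
breaks. A sweep in which $s$ and $t$ only increase finds them with $\O(n)$ tests. So all tables are
computed in time $\O(n^3)$.

Label the first and second occurrence of $r$ by $P$ and $Q$, trying both orders. A feasible word
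$r\alpha r\beta$ exists if and only if $\lambda(P)\le\min\{\rho(Q),\rho(V\setminus\{r\})\}$ and
$V\setminus\{r\}$ has a break meeting $Q$. There are $n$ choices of $r$.
\end{proof}

\subsection{Laminar Bounds for Disconnected Graphs}

The inclusion-minimal bounds of a component are pairwise disjoint. We first show that a component
interacts with the others only through them. Below, a point chosen in a bound is always an interior
point, unless the bound is itself a point.

\begin{lemma}\label{lem:shrink}
Choose a point in each minimal label of a feasible word. Then the symbols can be placed in their
labels, in the given order, arbitrarily close to the chosen points.
\end{lemma}

\begin{proof}
Assign to each symbol the leftmost chosen point in its label. Then move each symbol to the rightmost
point $z$ assigned to it or to an earlier symbol. Suppose that $z$ lies outside the label $Q$ of the
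symbol, hence to the right of $Q$. It was assigned to an earlier label $Q'$. By feasibility $Q'$
meets $Q$, and by laminarity $Q'\supseteq Q$. So $z$ is not the leftmost chosen point in $Q'$, a
contradiction. Finally, we separate coinciding symbols by a small perturbation.
\end{proof}

A \emph{list} is a set of at least two pairwise disjoint bounds. A \emph{placement} of a collection
of lists chooses a point for each bound of each list, so that all points are distinct and no two
lists alternate. The next lemma is analogous to a theorem of Fink and Pupyrev~\cite{FP} on
crossing-free layouts of metro lines.

\begin{lemma}\label{lem:lists}
If every two lists of a collection have a placement, then so does the whole collection.
\end{lemma}

\begin{proof}
We use induction on the number of lists; for at most two there is nothing to prove. If all bounds
are points, the claim is clear. Otherwise, let $B$ be an inclusion-maximal bound which is not a
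point, and let $C$ be a list containing it. We show that $B$ can be replaced in $C$ by a point
$z\in B$, distinct from the ends of all bounds, so that every two lists still have a placement.
Repeating this step proves the lemma.

Alternation does not depend on where the circle is cut, so we cut it just before $B$. For a list
$F$, let $F\inn$ and $F\out$ be the words formed by its bounds inside and outside $B$, from left to
right. Call $F$ \emph{mixed} if both are non-empty. The list $C$ is mixed, and $C\inn=B$. In a
placement, two mixed lists $D$ and $F$ appear as $D\inn F\inn F\out D\out$ or as
$F\inn D\inn D\out F\out$.

Call a mixed list $F\ne C$ \emph{left} if $C\out\to F\out$, and \emph{right} if $F\out\to C\out$. It
cannot be both, since $C$ and $F$ have a placement. If $D$ is left and $F$ is right, then
$F\out\to D\out$ by Lemma~\ref{lem:trans}. So $D\inn$ precedes $F\inn$ in every placement.

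By induction, the lists other than $C$ have a placement. Put $z$ just after the last point in $B$ of
a left list, or just after the left end of $B$ if there is no left list. No list has points in $B$ on
both sides of $z$, since it would alternate with that left list. Now consider any $F\ne C$.
\begin{itemize}
\item If $F\inn$ is empty, take a placement of $C$ and $F$ and move the point of $C$ in $B$ to $z$.
\item If $F\out$ is empty, keep the points of $F$. They do not alternate with $z$ and the points of
$C$ outside $B$.
\item If $F$ is mixed, keep its points in $B$. If they precede $z$, then $F$ is not right, so we can
place $F\inn z\,C\out F\out$. If they follow $z$, then $F$ is not left, so we can place
$z\,F\inn F\out C\out$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
Form the lists of minimal bounds of those components which have at least two. If the instance has a
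solution, then every component has one and the lists have a placement. Conversely, suppose that both
conditions hold. Choose one further point for each component with a single minimal bound, and draw
every component close to its points by Lemma~\ref{lem:shrink}. No two components alternate, so this
is a solution.

We test the components by Lemma~\ref{lem:connected}; an isolated vertex always has a solution. By
Lemma~\ref{lem:lists}, the lists can be tested in pairs. Two lists have a placement if and only if
inserting one of them as a subword somewhere into the other gives a feasible word. Trying all
insertions for all pairs takes time $\O(n^3)$.
\end{proof}

\subsection{General Bounds}\label{sec:hard}

Without laminarity, a child of a node with a complete quotient can have three essentially different
choices. This is enough to encode clauses.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
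The circular order of the endpoints and the ends of the bounds, with ties, is a certificate. For
hardness, we reduce from 3-SAT with $N$ variables and $K$ clauses, each having three distinct
literals. Put $T=10N+10$ and write $p'=p+T$. All bounds lie in the arc $[0,2T]$ of a circle of length
$2T+1$.

For the $i$-th variable, put $o=10i$. Its positive literal gets the number $o+3$ and its negative
literal the number $o+5$. We create four vertices with the following bounds.
\[
\begin{array}{lll@{\qquad\quad}lll}
f_i: & [o,o+2], & [(o+2)',(o+8)']; & g_i: & [o,o+6], & [(o+6)',(o+8)'];\\
v_i: & [o,o+4], & [(o+4)',(o+8)']; & w_i: & [o+7,(o+1)'], & [0,2T].
\end{array}
\]
For a clause with literals $p_1<p_2<p_3$, we create a vertex $c$ with bounds $[p_1,T-1]$ and
$[0',p_3']$. We attach two leaves to $c$. Both bounds of the first are $[p_2,p_1']$, and both bounds
of the second are $[p_3,p_2']$. All vertices $f_i,v_i,g_i$ and all clause vertices form a clique, and
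$w_i$ is a leaf attached to $v_i$.

A chord of the clique has ends $x$ and $y'$ with $x,y\in[0,T-1]$, and we denote it by $(x,y)$. Two
such chords cross exactly when one is smaller than the other in both coordinates. We write $<$ for
this order.

Suppose that a bounded representation exists. A clause chord $(x,y)$ crosses both of its leaves, so
it has an end in each of their bounds. Together with its own bounds, this gives
\[
x\ge p_1,\qquad x\ge p_2\ \text{ or }\ y\le p_1,\qquad x\ge p_3\ \text{ or }\ y\le p_2,\qquad y\le p_3.
\]
So the largest $p\in\{p_1,p_2,p_3\}$ with $p\le x$ satisfies $y\le p$. We say that the clause
\emph{selects} the literal $p$.

Suppose that a clause $c$ selects $o+3$ and a clause $\bar c$ selects $o+5$, where $o=10i$. The
bounds force $f_i<c<v_i<\bar c<g_i$, so the chords of the variable appear as $f_iv_ig_if_iv_ig_i$.
The end of $w_i$ in $[o+7,(o+1)']$ lies between the first $g_i$ and the second $f_i$. Since $w_i$
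crosses neither $f_i$ nor $g_i$, its other end lies there too. Then $w_i$ does not cross $v_i$, a
contradiction. Hence the selected literals are consistent, and the formula is satisfiable.

Conversely, take a satisfying assignment and a small $\varepsilon>0$. For the $k$-th clause, choose a
true literal $p$ and draw its chord as $\bigl(p+k\varepsilon,\,p-(K+1-k)\varepsilon\bigr)$. The bound
of each of its leaves contains an end of this chord in its interior. We draw the leaf as a very short
chord around that end, nesting the two leaves if they use the same end. For the $i$-th variable, we
use the following chords.
\[
\begin{array}{l|cccc}
 & f_i & v_i & g_i & \text{ends of }w_i\\\hline
\text{true} & (o+2,o+2) & (o+4,o+7) & (o+3.5,o+6) & o+3.75,\ o+7\\
\text{false} & (o+2,o+4.5) & (o+1,o+4) & (o+6,o+6) & (o+1)',\ (o+4.25)'
\end{array}
\]
All bounds are respected. The clause chords $c$ using this variable cross each other. They satisfy
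$f_i<c<g_i<v_i$ if the variable is true, and $v_i<f_i<c<g_i$ if it is false. Chords belonging to
different variables are ordered by $i$. So the clique is represented correctly. Finally, the only
endpoint between the ends of $w_i$ belongs to $v_i$.
\end{proof}

\section{Conclusions}

The main tool of this paper is Proposition~\ref{prop:tree}, which gives the split tree of a circle
graph in time proportional to the length of a representation. It removes the dependence on the
number of edges from the extension problem, and it may do the same for other algorithms based on
split trees, such as the isomorphism test of~\cite{KKZ}.

\heading{Laminar Bounds.}
We do not claim that the running time in Theorem~\ref{thm:laminar} is optimal. Our algorithm tries
every root and computes all maximal breaks of every node.

\begin{question}
Can \bound\ with laminar bounds be solved in linear time?
\end{question}

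\heading{Few Overlapping Bounds.}
The reduction in the proof of Theorem~\ref{thm:hard} uses many pairwise overlapping arcs.

\begin{question}
What is the complexity of \bound\ when each bound overlaps at most $k$ other bounds, for a fixed
$k\ge1$?
\end{question}

\end{document}
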